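# Gonality of the modular quotients $X_0^+(N)$ via bad reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $\mathbb Q$-gonality and the $\mathbb C$-gonality of $X_0^+(N)$ for three infinite families of levels. The lower bounds come from a level lowering theorem for modular functions: if a prime $p$ divides $N$ exactly once, then every map $X_0(N)\to\mathbb P^1$ of degree at most $\psi(N)/70$ factors through a degeneracy map to $X_0(N/p)$. We also prove that the singular reduction of $X_0^+(N)$ modulo such a prime has gonality greater than $\psi(N)/140$.

## 1. Introduction

For a projective curve $C$ over a field $K$, write $\operatorname{gon}_K C$ for the smallest degree of a non-constant morphism $C\to\mathbb P^1$ defined over $K$. Let $\psi(N)=N\prod_{q\mid N}(1+1/q)$ be the index of $\Gamma_0(N)$. We write $Q\,\|\,N$ if $Q\mid N$ and $\gcd(Q,N/Q)=1$. Each such $Q$ gives an Atkin-Lehner involution $w_Q$, and $X_0^+(N)=X_0(N)/w_N$.

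The known exact values of the gonality of these curves come from classifications in small degree. Ogg [16] found the hyperelliptic curves $X_0(N)$. Najman and Orlić [15] and Orlić [20] carried the classification up to $\mathbb Q$-gonality $7$. The hyperelliptic and trigonal quotients were treated by Furumoto and Hasegawa [6] and by Hasegawa and Shimura [8]. Orlić found the tetragonal curves $X_0^+(N)$ in [17], and went on to the other Atkin-Lehner quotients in [18, 19]. We know of no earlier determination of the gonality of $X_0^+(N)$ for infinitely many $N$.

There are two classical lower bounds for large $N$. The method of Zograf [23] and Abramovich [1], with the eigenvalue estimate of Kim and Sarnak [13], gives $\operatorname{gon}_{\mathbb C}X_0^+(N)>\psi(N)/202$. Selberg's eigenvalue conjecture would replace $202$ by $192$. Ogg's count of supersingular points at a prime $\ell\nmid N$ gives
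$$\operatorname{gon}_{\mathbb Q}X_0^+(N)\ \ge\ \frac{\ell-1}{24(\ell^2+1)}\,\psi(N).$$
This is $\psi(N)/120$ for $\ell=2,3$, and at most $\psi(N)/156$ for other $\ell$.

We work instead at a prime $p$ dividing the level. Put
$$c_p=\max\left\{\frac{(s+1)(p-s)}{(p+1)(p+s)}\ :\ s\text{ odd},\ 1\le s<p\right\}.$$
Then $c_2=c_5=2/9$, $c_3=1/4$ and $c_7=1/5$. For every $p$ we have $c_p>3-2\sqrt2>12/70$ (Lemma 2.1). We prove three theorems.

**Theorem 1.1.** *Let $M\geq1$. In each of the following cases, the $\mathbb Q$-gonality and the $\mathbb C$-gonality of $X_0^+(N)$ both have the value shown.*

| $N$ | condition | gonality |
|---|---|---|
| $162M^2$ | $2\nmid M$ | $\psi(N)/108$ |
| $192M^2$ | $3\nmid M$ | $\psi(N)/96$ |
| $360M^2$ | $5\nmid M$ | $\psi(N)/108$ |

*The same formulas hold for $X_0(N)/w_Q$ whenever $Q\,\|\,N$ and $Q$ is one of the levels in the table.*

**Theorem 1.2.** *Let $\Gamma$ be a congruence subgroup of level prime to $p$, and let $I$ be the index of $\pm(\Gamma\cap\Gamma_0(p))$ in $\operatorname{SL}_2(\mathbb Z)$. Let $u$ be a modular function for $\Gamma\cap\Gamma_0(p)$ of degree less than $c_pI/12$. Then $u(z)$ or $u(z/p)$ has level prime to $p$.*

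*In particular, if $p\,\|\,N$, then every morphism $X_0(N)\to\mathbb P^1$ over $\mathbb C$ of degree less than $c_p\psi(N)/12$ factors through one of the two degeneracy maps $X_0(N)\to X_0(N/p)$.*

**Theorem 1.3.** *Let $p\,\|\,N$, $Q\,\|\,N$ and $p\mid Q$. Let $\overline X$ be the fibre over $\overline{\mathbb F}_p$ of the quotient by $w_Q$ of the Deligne-Rapoport model of $X_0(N)$. Then both $\operatorname{gon}_{\mathbb C}(X_0(N)/w_Q)$ and $\operatorname{gon}_{\overline{\mathbb F}_p}\overline X$ are at least*
$$\frac{c_p}{24}\,\psi(N)\ >\ \frac{\psi(N)}{140}.$$

Theorem 1.1 shows that $c_p$ is the best possible constant in Theorem 1.2 for $p=2,3,5$. Theorem 1.2 has content for every $p\geq5$ as well, since $X_0(N)$ has a function of degree $\psi(N)/72$ whenever $864\mid N$.

Poonen [21] suggested that the gonality of smooth modular curves in characteristic $p$ is bounded below linearly in the index, uniformly in $p$. Theorem 1.3 proves such a bound for the singular curves $\overline X$. For $N=p$ it has a concrete form: if $h\in\overline{\mathbb F}_p(j)$ is non-constant and $h(j)=h(j^p)$ for every supersingular $j$, then $\deg h>(p+1)/140$. This is the right order of magnitude, because linear algebra gives such a polynomial of degree at most $p/24+O(1)$.

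The proofs use no computer calculations. The main tool is a Wronskian that vanishes to high order at supersingular points. The use of these points goes back to Ogg [16], and Wronskians with a Frobenius row are due to Stöhr and Voloch [22]. We gain the high order of vanishing by tensoring with a symmetric power of the Gauss-Manin connection. This resembles the use of differential equations in Stepanov's method, as in Heath-Brown [9]. Linear series on the singular fibres were studied earlier by Baker and Hasegawa [3] and by Baker [2].

The results have two limits. They say nothing when every prime factor of $N$ occurs at least twice. We also do not know the best constant for $p\geq7$, so the gonality of $X_0^+(p)$ for large primes $p$ remains undetermined. Over $\mathbb Q$, Ogg's bound for those curves is stronger than ours.

## 2. Results

Fix a prime $p$ and put $k=\overline{\mathbb F}_p$. Fix an odd integer $s=2r+1<p$ at which the maximum defining $c_p$ is attained.

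**Lemma 2.1.** *We have $c_p>3-2\sqrt2$.*

*Proof.* For $p\le5$ take $s=1$. For $p\geq7$ let $\lambda=\sqrt2-1$, so that $\lambda^2=1-2\lambda=3-2\sqrt2$. Choose an odd integer $s'=\lambda p+\tau$ with $|\tau|\le1$. Then
$$(s'+1)(p-s')-\lambda^2(p+1)(p+s')=2\lambda^2p-\tau^2-(1+\lambda^2)\tau\ \ge\ (2p-1)\lambda^2-2>0.\qquad\square$$

### 2.1. Modular curves modulo $p$

Fix $n\ge5$ prime to $p$. Let $\mathcal Y$ and $\mathcal X$ be the projective modular curves over the Witt ring $W(k)$ for $\Gamma_1(n)$ and $\Gamma_1(n)\cap\Gamma_0(p)$. The curve $\mathcal Y$ is smooth. Let $Y$ be its special fibre, $F\colon Y\to Y$ the $k$-linear Frobenius map, and $S\subset Y(k)$ the set of supersingular points. Let $\omega$ be the Hodge bundle on $Y$ and put $\mu=\deg\omega$. Thus $12\mu$ is the index of $\pm\Gamma_1(n)$.

We use the following standard facts. For (A) and (B) see [5, V.1 and VI.6] and [7]. For (C) and (D) see [10, Appendices 1 and 2], [11] and [12, 12.4].

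**(A)** The special fibre of $\mathcal X$ is reduced. It is the union of the images $Y_1,Y_2$ of two closed immersions $i_1,i_2\colon Y\to\mathcal X$. They cross transversally, exactly at the nodes $i_2(x)=i_1(Fx)$ with $x\in S$. The same description holds for the model of $X_0(pM)$ with $p\nmid M$, whose two components are copies of $X_0(M)_k$.

**(B)** The forgetful map $\pi\colon\mathcal X\to\mathcal Y$ is finite and flat of degree $p+1$, with $\pi i_1=\mathrm{id}$ and $\pi i_2=F$. The Atkin-Lehner automorphism $w$ at $p$ satisfies $wi_1=i_2$ and $w^2=\langle p\rangle$, a diamond operator. Hence the second degeneracy map $\pi'=\pi w$ satisfies $\pi'i_1=F$ and $\pi'i_2=\langle p\rangle$.

**(C)** The de Rham bundle $\mathcal H$ on $Y$ is an extension of $\omega^{-1}$ by $\omega$. Its Gauss-Manin connection $\nabla$ has logarithmic poles at the cusps, and $\Omega^1_Y(\log\mathrm{cusps})\cong\omega^2$. At the cusp of the Tate curve over $k((q))$, the bundle $\mathcal H$ has a basis $\omega_0,\eta_0$, with $\omega_0$ generating $\omega$, such that
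$$\nabla_\theta\,\omega_0=\eta_0,\qquad\nabla_\theta\,\eta_0=0,\qquad\text{where }\theta=q\,\frac{d}{dq}.$$

**(D)** The image of Frobenius is a line subbundle $\mathcal C\cong\omega^{-p}$ of $\mathcal H$, locally generated by horizontal sections. At the Tate cusp it is generated by $\eta_0$. The map $\mathcal C\to\mathcal H/\omega$ is the Hasse invariant, whose divisor of zeros is the reduced divisor $S$. So $\mathcal C$ and $\omega$ have the same fibre at each point of $S$, and $\#S=(p-1)\mu$.

Define
$$T=(r+1)(p-s)\mu.$$
From $s=2r+1$ we get
$$T=s\,\#S-(p+s)r\mu\le s\,\#S,\qquad \frac{2T}{p+s}=c_p(p+1)\mu.\tag{1}$$

### 2.2. $\overline{\mathbb F}_p$-gonality

Consider the bundle $\mathcal M=k^2\otimes\operatorname{Sym}^r\mathcal H$ with the connection induced by $\nabla$. It has rank $s+1$ and trivial determinant.

Let $\mathbf a=(a_0,a_1)$ be a pair of rational functions on $Y$, and let $\mathbf b=(b_0,b_1)$ be a pair of $p$-th powers of rational functions. Choose local generators $\epsilon$ of $\omega$, $\gamma$ of $\mathcal C$, and $\partial$ of the logarithmic tangent bundle. Put
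$$\xi=\mathbf a\otimes\epsilon^r,\qquad\zeta=\mathbf b\otimes\gamma^r,\qquad
\Delta(\mathbf a,\mathbf b)=\xi\wedge\nabla_\partial\xi\wedge\dots\wedge\nabla_\partial^{s-1}\xi\wedge\zeta .$$

Multiplying $\epsilon$, $\gamma$ or $\partial$ by a unit $h$ multiplies $\Delta$ by $h^{rs}$, $h^r$ or $h^{s(s-1)/2}=h^{rs}$ respectively. So $\Delta(\mathbf a,\mathbf b)$ is a rational section of $\omega^{-rs}\otimes\mathcal C^{-r}\otimes\omega^{2rs}$. If it is non-zero, then
$$\sum_{x\in Y(k)}\operatorname{ord}_x\Delta(\mathbf a,\mathbf b)=(p+s)r\mu=s\,\#S-T.\tag{2}$$

If $t$ is a local parameter at $x$, the same formula defines $\Delta$ for $\mathbf a\in k((t))^2$ and $\mathbf b\in k((t^p))^2$. Let $h\in k((t))$, $h'\in k((t^p))$ and $G\in\operatorname{GL}_2(k((t^p)))$. The Leibniz rule and the fact that $G$ commutes with $\nabla$ give
$$\Delta(h\mathbf a,h'\mathbf b)=h^sh'\,\Delta(\mathbf a,\mathbf b),\qquad
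\Delta(G\mathbf a,G\mathbf b)=(\det G)^{r+1}\Delta(\mathbf a,\mathbf b).\tag{3}$$

**Lemma 2.2.** *Suppose that $\mathbf a$ and $\mathbf b$ are regular at $x$. Then $\operatorname{ord}_x\Delta(\mathbf a,\mathbf b)\ge0$. If moreover $x\in S$ and $\mathbf a(x),\mathbf b(x)$ are linearly dependent, then $\operatorname{ord}_x\Delta(\mathbf a,\mathbf b)\ge s$.*

*Proof.* The first claim is immediate. If $\mathbf a(x)=0$ or $\mathbf b(x)=0$, the second follows from (3), since then $t\mid\mathbf a$ or $t^p\mid\mathbf b$.

Otherwise take $\partial=d/dt$ and take $\gamma$ horizontal, so that $\zeta$ is horizontal. By (D) we may scale $\zeta$ by a constant so that $\zeta(x)=\xi(x)$. Put
$$\rho=\zeta-\sum_{i=0}^{s-1}\frac{(-t)^i}{i!}\nabla_\partial^i\xi .$$
Then $\rho(x)=0$, and
$$\nabla_\partial\rho=-\frac{(-t)^{s-1}}{(s-1)!}\nabla_\partial^s\xi$$
is divisible by $t^{s-1}$. If $\rho$ had exact order $m$ with $1\le m<s$, then $\nabla_\partial\rho$ would have exact order $m-1$, because $m<p$. Hence $t^s\mid\rho$. Replacing $\zeta$ by $\rho$ does not change $\Delta$. $\square$

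**Lemma 2.3.** *If $f\in k(Y)$, $df\ne0$ and $\mathbf b\ne0$, then $\Delta((1,f),\mathbf b)\ne0$.*

*Proof.* We compute over $k((q))$, with $\epsilon=\omega_0$, $\gamma=\eta_0$ and $\partial=\theta$. Use the basis of $\mathcal M$ given by the standard basis of $k^2$ and the monomials $\omega_0^{r-i}\eta_0^i$. In it we have $\nabla_\theta=\theta+\nu$, where $\theta$ acts on the coordinates and $\nu$ is the constant matrix
$$\nu(\omega_0^{r-i}\eta_0^i)=(r-i)\,\omega_0^{r-i-1}\eta_0^{i+1}.$$
The operators $\theta$ and $\nu$ commute, $\theta^p=\theta$ and $\nu^p=0$. Therefore $\nu=\nabla_\theta-\nabla_\theta^p$.

Let $V$ be the $k((q))$-span of all $\nabla_\theta^i\xi$ with $i\geq0$. It is stable under $\nabla_\theta$, hence under $\nu$ and $\theta$. Since $r<p$, applying powers of $\nu$ to $\xi$ shows that $V$ contains every $(1,f)\otimes\omega_0^{r-i}\eta_0^i$. Applying $\theta$ shows that it contains every $(0,\theta f)\otimes\omega_0^{r-i}\eta_0^i$. As $\theta f\neq0$, we get $\dim V=s+1$. It follows that $\xi,\nabla_\theta\xi,\dots,\nabla_\theta^s\xi$ are linearly independent.

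If $\Delta=0$, then $\zeta=\sum_{i\le m}h_i\nabla_\theta^i\xi$ with $m\le s-1$ and $h_m\ne0$. Since $\nabla_\theta\zeta=0$, differentiating gives a non-trivial relation among $\xi,\dots,\nabla_\theta^{m+1}\xi$. This is a contradiction. $\square$

In the next proposition constant maps are allowed and have degree $0$.

**Proposition 2.4.** *Let $f_1,f_2\colon Y\to\mathbb P^1$ be morphisms with $f_2\ne f_1\circ F$. Let $\delta$ be the number of $x\in S$ with $f_2(x)\ne f_1(Fx)$. Then*
$$p\deg f_1+s\deg f_2+s\delta\ \ge\ T.$$

*Proof.* After a change of coordinate on $\mathbb P^1$, neither map is identically $\infty$.

Suppose that $df_2=0$. Then $f_2=f_0\circ F$ with $f_0\ne f_1$. The maps $f_0$ and $f_1$ agree at $\#S-\delta$ points or more. Hence $\deg f_0+\deg f_1\geq\#S-\delta$, and the claim follows from (1).

Suppose that $df_2\ne0$. Then $\Delta=\Delta((1,f_2),(1,f_1\circ F))$ is non-zero by Lemma 2.3. Let $m_x$ and $m'_x$ be the pole orders at $x$ of $f_2$ and $f_1\circ F$. Clearing denominators by (3) and applying Lemma 2.2 gives
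$$\operatorname{ord}_x\Delta\ge-sm_x-m'_x,$$
with an extra $+s$ at $\#S-\delta$ points of $S$. Summing over $x$ and using (2) proves the claim. $\square$

### 2.3. $\mathbb C$-gonalities

Let $u$ be a non-constant function of degree $d$ on the complex modular curve for $\Gamma_1(n)\cap\Gamma_0(p)$. It is defined over a finitely generated field, which we embed in a finite extension $K$ of the fraction field of $W(k)$. This changes neither the degree of $u$ nor the property of factoring through $\pi$ or $\pi'$.

Let $R$ be the ring of integers of $K$, with uniformizer $\varpi$. From now on $\mathcal X$ and $\mathcal Y$ are taken over $R$. The surface $\mathcal X$ is normal, since its generic fibre is smooth and its special fibre is reduced. The element $\varpi$ is a uniformizer at the generic points of $Y_1$ and $Y_2$.

The rational map $u\colon\mathcal X\dashrightarrow\mathbb P^1_R$ is defined at these two points. Through $i_1$ and $i_2$ it induces morphisms $u_1,u_2\colon Y\to\mathbb P^1$, whose degrees we call $d_1,d_2$. We say that $u$ is *normalized* if $u_1,u_2$ are finite on $S$ and are not both constant. A normalized function has no pole along $Y_1$ or $Y_2$.

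For a closed point $z$ of the special fibre, let $n(z)$ be the degree of the part of the polar divisor of $u$ that specializes to $z$. Let $e_0$ be the sum of $n(z)$ over the nodes. For $i=1,2$ let $e_i$ be its sum over the remaining points of $Y_i$. Thus
$$d=e_0+e_1+e_2.$$

**Lemma 2.5.** *Some Möbius transform of $u$ is normalized. If $u$ is normalized, then $e_1\ge d_1$, $e_2\ge d_2$ and $e_0\ge\delta$, where $\delta$ is the number of $x\in S$ with $u_2(x)\ne u_1(Fx)$.*

*Proof.* The elements of $K+Ku$ that are regular at the generic point of $Y_1$ form an $R$-lattice. The reductions of a basis $g_1,g_2$ are linearly independent over $k$, since a combination that reduces to zero can be divided by $\varpi$ inside the lattice. Replacing $u$ by $g_1/g_2$ makes $u_1$ non-constant. Next choose $c\in R$ whose residue is not a value of $u_1$ or $u_2$ on $S$. Then $1/(u-c)$ is normalized.

Now let $u$ be normalized. At a smooth point $z\in Y_i$, let $h$ be a local equation of the closure of the polar divisor of $u$. Then $hu$ is regular at $z$, and the reduction of $h$ has order $n(z)$. So $u_i$ has a pole of order at most $n(z)$ there. This gives $e_i\ge d_i$.

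If $z$ is a node with $n(z)=0$, then $u$ is regular at $z$ by normality, so its two restrictions agree at $z$. This gives $e_0\ge\delta$. $\square$

If $u$ factors through $\pi$, then $u_2=u_1\circ F$. This equality can also hold when $u$ does not factor through $\pi$, and then Proposition 2.4 does not apply. In that case we pass to the leading term of the difference between $u$ and its average over the fibres of $\pi$.

Suppose that $u$ is normalized and does not factor through $\pi$. Put
$$v=\varpi^{-m}\bigl((p+1)u-\pi^*\operatorname{Tr}_\pi u\bigr),$$
with $m$ chosen so that $v$ has no pole along $Y_1,Y_2$ and its reductions $v_1,v_2$ are not both zero.

We have $\operatorname{Tr}_\pi v=0$. By (B), the reduction of this trace is $v_1$, because the trace along the inseparable map $F$ vanishes. Hence $v_1=0$, and
$$\phi:=v_2\in k(Y)\quad\text{is non-zero}.$$

**Lemma 2.6.** *Let $x\in Y(k)$ have local parameter $t$. Put $\alpha=n(i_1(Fx))$ and $\beta=n(i_2(x))$, so that $\alpha=\beta$ if $x\in S$.*

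1. *The pole of $\phi$ at $x$ has order at most $p\alpha+\beta$.*
2. *If $x\in S$, this order is at most $p\alpha$. If also $\alpha=0$, then $\phi(x)=0$.*
3. *If $t^{-M}$ occurs in the Laurent expansion of $\phi$ and $p\nmid M$, then $M\le\beta+p\lfloor\beta/p\rfloor$.*

*Proof.* Let $D$ be the polar divisor of $u$. Let $A$ and $B$ be the completed local rings of $\mathcal Y$ at $Fx$ and of $\mathcal X$ at $i_2(x)$. Restriction to $Y_2$ gives a map $B\to k[[t]]$, written $h\mapsto\bar h$, which sends $A$ onto $k[[t^p]]$.

The $A$-module $B$ is free. Since $A[1/\varpi]\cap A_{(\varpi)}=A$, every finite free $A$-module $L$ satisfies
$$L[1/\varpi]\cap(L\otimes_AA_{(\varpi)})=L.\tag{4}$$
Note that $v$ defines an element of $B\otimes_AA_{(\varpi)}$.

Suppose that $x\in S$. The node is the only point of $\mathcal X$ above $Fx$. Let $g\in A$ be an equation of the closure of $\pi_*D$. Then $\bar g$ has order $p\alpha$ in $t$. Both $gu$ and $g\operatorname{Tr}_\pi u=\operatorname{Tr}_\pi(gu)$ are regular, so $gv\in B$ by (4). This bounds the pole of $\phi$. If $\alpha=0$, then $v$ is regular at the node and $\phi(x)=v_1(Fx)=0$. This proves (2), and (1) for $x\in S$.

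Suppose that $x\notin S$. The completion of $\pi_*\mathcal O_{\mathcal X}$ at $Fx$ is $A\times B$. Write $u=(u',u'')$ and $v=(v',v'')$ accordingly. Let $g\in A$ and $h\in B$ be equations of the closure of $D$ on the two factors. We have
$$v''-v'=(p+1)\varpi^{-m}(u''-u'),$$
so $gh(v''-v')\in B$ by (4). Since $v_1=0$, its reduction is $\bar g\bar h\phi$. The order of $\bar g\bar h$ is $p\alpha+\beta$, which proves (1).

For (3) we need $h\in B$ with $hu\in B$ and $\operatorname{ord}_t\bar h=\beta$. If $x\notin S$, take $h$ as above. If $x\in S$, take the pullback under $\pi'$ of an equation of the closure of $\pi'_*D$. It has the required order because $\pi'i_2$ is an isomorphism and the node is the only point in its fibre under $\pi'$.

Now apply (4) to $L=B\otimes_AB$. It shows that
$$(h\otimes h)(v\otimes1-1\otimes v)=(p+1)\varpi^{-m}(hu\otimes h-h\otimes hu)$$
lies in $B\otimes_AB$. Write $\beta=pa+\beta_0$ with $0\le\beta_0<p$. Restricting both factors to $Y_2$ and dividing by a unit, we find that
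$$t^{\beta+pa}\phi\otimes t^{\beta_0}-t^{\beta_0}\otimes t^{\beta+pa}\phi\ \in\ k[[t]]\otimes_{k[[t^p]]}k[[t]].$$
This ring has the basis $t^i\otimes t^l$, with $0\le i,l<p$, over $k[[t^p]]$. For $i\ne\beta_0$, only the first summand contributes to the coefficient of $t^i\otimes t^{\beta_0}$. So every exponent of $t^{\beta+pa}\phi$ that is not congruent to $\beta$ modulo $p$ is non-negative. This is (3). $\square$

**Proposition 2.7.** *If $u$ is normalized and does not factor through $\pi$, then*
$$pe_1+se_2+(p+s)e_0\ \ge\ T.$$

*Proof.* Suppose first that $d\phi=0$. By Lemma 2.6, the function $\phi$ has degree at most $pe_1+e_2+pe_0$. It vanishes at $\#S-e_0$ points or more, each time to order at least $p$. So $\#S\le e_1+e_2+2e_0$, and the claim follows from (1).

Suppose now that $d\phi\ne0$. By Lemma 2.3, $\Delta=\Delta((1,\phi),(1,0))$ is non-zero. With the notation of Lemma 2.6, we claim that
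$$\operatorname{ord}_x\Delta\ \ge\ -p\alpha-s\beta+\begin{cases}s&\text{if }x\in S,\\0&\text{otherwise.}\end{cases}\tag{5}$$
The sum of $p\alpha+s\beta$ over all $x$ is $pe_1+se_2+(p+s)e_0$. So (5) and (2) imply the proposition.

To prove (5), put $l=\min(\alpha,\lfloor\beta/p\rfloor)$. If $l=\alpha$, put $h=0$. Otherwise let $-h$ be the sum of the terms in the expansion of $\phi$ whose exponents are divisible by $p$. In both cases Lemma 2.6 shows that $\phi+h$ has a pole of order at most $\beta+pl$, and that $h$ has a pole of order at most $p(\alpha+l)$. So the vectors
$$\mathbf a=\bigl(t^{\beta-pl},\ t^{\beta+pl}(\phi+h)\bigr),\qquad
\mathbf b=\bigl(t^{p(\alpha-l)},\ t^{p(\alpha+l)}h\bigr)$$
are regular at $x$.

Apply (3) with $G=\begin{pmatrix}1&0\\t^{2pl}h&t^{2pl}\end{pmatrix}$. We obtain $\Delta(\mathbf a,\mathbf b)=t^E\Delta$, where
$$E=pl(s+1)+s(\beta-pl)+p(\alpha-l)=p\alpha+s\beta .$$

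By Lemma 2.2, it remains to check that $\mathbf a(x)$ and $\mathbf b(x)$ are dependent when $x\in S$. In that case $\alpha=\beta$.

If $\alpha=0$, both vectors equal $(1,0)$ by Lemma 2.6(2).

If $\alpha>0$, then $l=\lfloor\alpha/p\rfloor<\alpha$, so the first coordinate of $\mathbf b(x)$ is zero. When $p\nmid\alpha$, the first coordinate of $\mathbf a(x)$ is zero too. When $p\mid\alpha$, we have $l\ge1$, and Lemma 2.6(2) gives $\mathbf b(x)=0$. $\square$

**Proposition 2.8.** *If $d<c_p(p+1)\mu$, then $u$ factors through $\pi$ or $\pi'$. No non-constant function factors through both.*

*Proof.* We may assume that $u$ is normalized. By (1), the hypothesis says that $(p+s)d<2T$. The function $u^*=u\circ w$ is also normalized. By (B), its reductions have degrees $d_2,d_1$, and it has the same $\delta$ as $u$.

Suppose that $u_2\ne u_1\circ F$ and $u_2^*\ne u_1^*\circ F$. Adding the two inequalities from Proposition 2.4 and using Lemma 2.5 gives
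$$2T\le(p+s)(d_1+d_2)+2s\delta\le(p+s)d,$$
a contradiction.

So one of the two equalities holds. Since $w^2=\langle p\rangle$, the function $u^*$ factors through $\pi$ exactly when $u$ factors through $\pi'$. After replacing $u$ by $u^*$ if necessary, we may therefore assume that $u_2=u_1\circ F$, and it suffices to show that $u$ factors through $\pi$.

Now $\delta=0$ and $d_2=pd_1>0$. Comparing degrees shows that $u_2^*\ne u_1^*\circ F$. Proposition 2.4 for $u^*$ gives
$$T\le pd_2+sd_1\le pe_2+se_1.$$
If $u$ did not factor through $\pi$, adding the inequality of Proposition 2.7 would give $2T\le(p+s)d$. This proves the first statement.

If a normalized $u$ factored through both maps, (B) would give $d_2=pd_1$ and $d_1=pd_2$. Then $d_1=d_2=0$, which normalization excludes. $\square$

### 2.4. Maps to $\mathbb P^1$

The upper bounds come from eta quotients. We recall the criterion in [14]. A product $\prod_{e\mid N}\eta(ez)^{r_e}$ is a function on $X_0(N)$ over $\mathbb Q$ provided that

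- $\sum r_e=0$,
- $\sum er_e$ and $\sum(N/e)r_e$ are divisible by $24$,
- $\prod e^{r_e}$ is a rational square.

It has no zeros or poles outside the cusps. Its order at a cusp with denominator $c\mid N$ is
$$\frac{N}{24\,c\gcd(c,N/c)}\sum_{e\mid N}\frac{\gcd(c,e)^2r_e}{e}.$$

The functions below are rescaled roots of Hauptmoduln from the tables of Conway and Norton [4].

**Proposition 2.9.** *Let $(Q_0,\kappa)$ be one of the pairs in the following table. If $Q=Q_0M^2$ and $Q\,\|\,N$, then $X_0(N)/w_Q$ has a morphism to $\mathbb P^1$ over $\mathbb Q$ of degree $\psi(N)/\kappa$.*

| $a$ | $b$ | $m$ | $Q_0=abm^2$ | $\kappa=m\,\psi(ab)$ |
|---|---|---|---|---|
| 2 | 9 | 3 | 162 | 108 |
| 3 | 4 | 4 | 192 | 96 |
| 2 | 5 | 6 | 360 | 108 |
| 2 | 3 | 12 | 864 | 144 |

*Proof.* In each row $m(a-1)(b-1)=24$. Put
$$g(z)=\frac{\eta(az)\,\eta(bz)}{\eta(z)\,\eta(abz)}.$$
By the criterion, $g(z)^m$ is a function on $X_0(ab)$ and $g(mz)$ is a function on $X_0(Q_0)$, both over $\mathbb Q$.

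The order of $g^m$ is $-1$ at the cusps with denominators $1$ and $ab$. It is $1$ at those with denominators $a$ and $b$, and $0$ at all others. So $g^m$ has degree $2$ on $X_0(ab)$.

The map $z\mapsto mMz$ from $X_0(Q)$ to $X_0(ab)$ has degree $\psi(Q)/\psi(ab)$. Hence $g(mMz)$ has degree $2\psi(Q)/\kappa$ on $X_0(Q)$.

The transformation law of $\eta$ gives $g(-1/(abz))=g(z)$, so $g(mMz)$ is invariant under $w_Q$. The forgetful map $X_0(N)\to X_0(Q)$ commutes with $w_Q$. Pulling back along it and passing to the quotient gives the required morphism. $\square$

### 2.5. Proofs of the main theorems

*Proof of Theorem 1.2.* We may assume that $u$ is non-constant. Choose $m\ge3$ prime to $p$ with $\Gamma(m)\subseteq\Gamma$, and take $n=m^2$. Then $u(mz)$ is a modular function for $\Gamma_1(n)\cap\Gamma_0(p)$.

The ratio of degree to index is unchanged by conjugation and by passing to a subgroup of finite index. So $u(mz)$ has degree less than $c_p(p+1)\mu$, and by Proposition 2.8 it factors through $\pi$ or $\pi'$. Up to a diamond operator, these maps are $z\mapsto z$ and $z\mapsto pz$. This proves the first statement.

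Now let $N=pM$ and $\Gamma=\Gamma_0(M)$. The function $u(z)$ is invariant under $\Gamma_0(M)\cap\Gamma_0(p)$, and $u(z/p)$ is invariant under $\Gamma_0(M)\cap\Gamma^0(p)$. One of them is also invariant under some $\Gamma(m')$ with $M\mid m'$ and $p\nmid m'$. Since $\Gamma(m')$ surjects onto $\operatorname{SL}_2(\mathbb F_p)$, that function is invariant under $\Gamma_0(M)$. $\square$

*Proof of Theorem 1.3.* Write $N=pM$, and choose $n$ divisible by $M$.

A non-constant function on $X_0(N)/w_Q$ of degree less than $c_p\psi(N)/24$ gives a $w_Q$-invariant function $u$ on $X_0(N)$ of degree less than $c_p\psi(N)/12$. By Theorem 1.2, $u$ factors through one degeneracy map. The involution $w_Q$ interchanges the two degeneracy maps, up to the automorphism $w_{Q/p}$ of $X_0(M)$. So $u$ factors through both. Its pullback to $\mathcal X$ then contradicts the second statement of Proposition 2.8.

In characteristic $p$, the involution $w_Q$ interchanges the two components of the special fibre of $X_0(N)$. Each of them therefore maps birationally onto $\overline X$. The two resulting maps $Y\to\overline X$ both have degree $12\mu/\psi(M)$.

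A morphism $\overline X\to\mathbb P^1$ of degree $d\geq1$ thus gives maps $f_1,f_2\colon Y\to\mathbb P^1$ of degree $12\mu d/\psi(M)$, with $f_2(x)=f_1(Fx)$ for all $x\in S$. Their degrees are equal and positive, so $f_2\ne f_1\circ F$. Proposition 2.4 and (1) give
$$d\ \ge\ \frac{T\,\psi(M)}{12\mu(p+s)}=\frac{c_p}{24}\,\psi(N).$$
Lemma 2.1 gives the numerical bound. $\square$

*Proof of Theorem 1.1.* Apply Theorem 1.3 with $p=2,3,5$ in the three respective cases. It shows that the $\mathbb C$-gonality is at least $\psi(N)/108$, $\psi(N)/96$ and $\psi(N)/108$. Proposition 2.9 provides morphisms of exactly these degrees over $\mathbb Q$. Since $\operatorname{gon}_{\mathbb C}\le\operatorname{gon}_{\mathbb Q}$, both gonalities have the stated value. $\square$

For $N=162$ and $N=192$ we recover the gonalities $3$ and $4$ found in [8] and [17]. We end with the consequences for $X_0(N)$ itself.

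**Corollary 2.10.** *Let $K$ be a subfield of $\mathbb C$, and let $p\nmid N$. Then*
$$\min\Bigl\{(p+1)\operatorname{gon}_KX_0(N),\ \frac{c_p}{12}\psi(pN)\Bigr\}\ \le\ \operatorname{gon}_KX_0(pN)\ \le\ (p+1)\operatorname{gon}_KX_0(N).$$
*In particular:*

1. *If $864\mid N$ and $M$ is squarefree and prime to $N$, then $\operatorname{gon}_KX_0(MN)=\psi(M)\operatorname{gon}_KX_0(N)$.*
2. *The curve $X_0(360)$ has gonality $16$ over $\mathbb Q$ and over $\mathbb C$.*
3. *The curve $X_0(933)$ has $\mathbb C$-gonality $24$ and $\mathbb Q$-gonality at least $26$.*

*Proof.* The upper bound comes from a degeneracy map. The lower bound follows from Theorem 1.2: a function over $K$ that factors through a degeneracy map is the pullback of $1/(p+1)$ times its trace, and this trace is defined over $K$.

For (1), the last row of Proposition 2.9 gives a function of degree $\psi(864)/72$ on $X_0(864)$. Hence $\operatorname{gon}_KX_0(N)\le\psi(N)/72$ whenever $864\mid N$. Since $c_p/12>1/72$, the two bounds coincide. Now add the primes of $M$ one at a time.

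For (2), Theorem 1.1 gives a function of degree $16$ over $\mathbb Q$. The curve $X_0(72)$ has genus $5$ and is not hyperelliptic [16]. So the lower bound with $p=5$ is at least $\min\{18,16\}=16$.

For (3), the curves $X_0(311)$ and $X_0^+(311)$ have genera $26$ and $4$. By the Castelnuovo-Severi inequality, every function of degree at most $18$ on $X_0(311)$ comes from $X_0^+(311)$. The latter has gonality $3$ over $\mathbb C$ and $4$ over $\mathbb Q$ [17, Theorem 1.2]. So $X_0(311)$ has gonality $6$ over $\mathbb C$ and $8$ over $\mathbb Q$. Apply the inequalities with $p=3$, for which $c_3\psi(933)/12=26$. $\square$
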